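# Deterministic Algorithms for Nearly Optimal ε-approximations of Point Sets and Terrains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal Q_k$ be the family of convex polytopes in $\mathbb R^d$ whose facets are normal to $k$ given directions, such as axis-parallel boxes. A finite set $P$ is an $\varepsilon$-approximation of a probability measure $\mu$ if
$$\sup_{R\in\mathcal Q_k}\left|\frac{|P\cap R|}{|P|}-\mu(R)\right|\le\varepsilon .$$
For fixed $d\ge2$ and $k$, we deterministically select from any $n$ points an $\varepsilon$-approximation of size $O(\frac1\varepsilon\log^{d-1/2}\frac1\varepsilon\,\log\log\frac1\varepsilon)$ in time $O(n\operatorname{polylog}\frac1\varepsilon+\frac1{\varepsilon^4})$. This size is optimal up to the factor $\log\log\frac1\varepsilon$. If the points may carry positive weights, the factor disappears, also for polygonal domains and terrains. The main tool is a deterministic algorithm that attains Banaszczyk's bound for signed series of vectors up to a factor $O(\log\log n)$.

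## 1 Introduction

An $\varepsilon$-approximation replaces a large data set or a solid region by a few points that answer every range counting query almost correctly. For polytopes with fixed facet directions, randomized algorithms now find such samples of the best possible size. This paper gives a deterministic algorithm with the same exponent of $\log\frac1\varepsilon$.

***ε-approximations.*** Fix $d\ge2$ and directions $\beta_1,\dots,\beta_k$. We let $\mathcal Q_k$ contain all intersections of closed halfspaces with normals $\pm\beta_i$, including unbounded ones and $\mathbb R^d$ itself. A domain is a finite multiset, a weighted point set, or a region of finite volume, and $\mu$ is its measure, normalized to total mass 1. A *weighted* $\varepsilon$-approximation is a finitely supported probability measure $\nu$ with $|\nu(R)-\mu(R)|\le\varepsilon$ for all $R\in\mathcal Q_k$. Its size is the size of its support.

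Implicit constants depend only on $d$ and $k$, and logarithms in asymptotic bounds are taken to be at least 1. Running times count arithmetic operations and comparisons on real numbers.

***Earlier constructions.*** Phillips [14] deterministically constructs an $\varepsilon$-approximation of $n$ points of size $O(\frac1\varepsilon\log^{2k}\frac1\varepsilon\operatorname{polylog}(\log\frac1\varepsilon))$ in time $O(\frac n{\varepsilon^3}\operatorname{polylog}\frac1\varepsilon)$. For a union of $n$ polytopes of constant complexity, he obtains a weighted approximation of this size in time $O(\frac n{\varepsilon^4}\operatorname{polylog}\frac1\varepsilon)$.

The exponent of the logarithm is governed by the combinatorial discrepancy of $\mathcal Q_k$. Bansal and Garg [5] gave an algorithm with discrepancy $O(\log^dn)$. Nikolov [13] proved the bound $O(\log^{d-1/2}n)$ from Banaszczyk's nonconstructive theorem on signed series [3]. This is tight for boxes, by Wei [18] in the plane and by Lei [8] and Wengiel [19] for $d\ge3$.

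The online algorithm of Aden-Ali [1] attains Nikolov's bound in *randomized* polynomial time; see [19]. Its analysis rests on a stationary Gaussian distribution and does not supply a computable pessimistic estimator. Deterministic versions of Banaszczyk's bound for a single sum are known [6, 9]. To our knowledge, however, no deterministic polynomial-time coloring has gone below the exponent $d$.

***Our results.*** All of the following algorithms are deterministic.

* We color $n$ points with discrepancy $O(\log^{d-1/2}n\,\log\log n)$ for $\mathcal Q_k$ in time $O(n^{3.9})$ (Theorem 3.2).
* From $n$ points we select an $\varepsilon$-approximation of size $O(\frac1\varepsilon\log^{d-1/2}\frac1\varepsilon\,\log\log\frac1\varepsilon)$ in time $O(n\operatorname{polylog}\frac1\varepsilon+\frac1{\varepsilon^4})$ (Theorem 4.2).
* We construct weighted $\varepsilon$-approximations of size $O(\frac1\varepsilon\log^{d-1/2}\frac1\varepsilon)$. The time is $O((n+\frac1{\varepsilon^3})\operatorname{polylog}\frac1\varepsilon)$ for $n$ weighted points and $O(\frac n{\varepsilon^3}\operatorname{polylog}\frac1\varepsilon)$ for a union of $n$ simplices (Theorems 4.3 and 5.2).
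* For a piecewise-linear terrain and vertical prisms over $k$-oriented polygons, the weighted size is $O(\frac1\varepsilon\log^{3/2}\frac1\varepsilon)$ (Corollary 5.3).

The first two results have the optimal exponent. They exceed the optimum by the doubly logarithmic factor, which we have not been able to remove. The weighted bounds are easier, since they need only partial colorings. With a larger polynomial running time they could also be derived from [9].

***Roadmap.*** Section 2 contains the algorithm for signed series, which is the main new ingredient. Section 3 applies it to polytopes. Section 4 turns the colorings into $\varepsilon$-approximations of point sets, Section 5 treats polygonal domains, and Section 6 gives an application.

## 2 Discrepancy of Signed Series

Let $v_1,\dots,v_n$ be vectors of Euclidean norm at most 1. A *test* is a vector $\theta\in\mathbb R^n$ such that, for some $t\le n$ and some $b$ with $\|b\|\le1$,
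$$\theta\cdot x=\Big\langle b,\sum_{s\le t}x_sv_s\Big\rangle\qquad\text{for all }x\in\mathbb R^n.$$
We are given the inner products $\langle v_s,v_t\rangle$ and $M$ tests. Let $\tau\ge M$ bound the time to evaluate all tests on one vector. For explicitly listed tests, $\tau=O(Mn)$.

**Theorem 2.1.** *One can deterministically compute*

1. *$\chi\in\{-1,1\}^n$ with $|\theta\cdot\chi|=O(\sqrt{\log(Mn)}\,\log\log n)$ for every given test, in time $O(n^{3.9}+n\tau\log(Mn))$;*
2. *$x\in[-1,1]^n$ with at least $n/4$ entries in $\{-1,1\}$ and $|\theta\cdot x|=O(\sqrt{\log M})$ for every given test, in time $O(n^3+n\tau\log(Mn))$.*

For the first part we run the Gram–Schmidt walk of Bansal, Dadush, Garg and Lovett [4] from left to right, in a norm that controls all prefixes. Moving a coordinate is cheap in this norm only if enough later coordinates are still free to compensate. The main work is to guarantee that they always are.

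### 2.1 A Norm for Prefix Sums

Let $T$ be the lower triangular matrix with $T_{ts}=\langle v_t,v_s\rangle$ for $s<t$ and $T_{tt}=\frac12\|v_t\|^2$. For $\sigma\ge1$ put
$$S_\sigma=(I+T/\sigma)^{-1},\qquad H_\sigma=I-S_\sigma=TS_\sigma/\sigma .$$
These matrices are lower triangular and commute. Apart from the diagonal term, $S_\sigma$ is the linear feedback in the self-balancing walk of Alweiss, Liu and Sawhney [2]. For matrices, $\|\cdot\|$ is the operator norm.

**Lemma 2.2.** *For every $x\in\mathbb R^n$, every test $\theta$ and every $\sigma\ge1$:*

1. *$\langle x,Tx\rangle\ge0$ and $(\theta\cdot x)^2\le2\|x\|\,\|Tx\|$;*
2. *$\|S_\sigma x\|^2+\|H_\sigma x\|^2\le\|x\|^2$;*
3. *$\|S_\sigma e_s\|^2\ge1-1/\sigma$ for all $s$, and every row and column of $H_\sigma$ has squared norm at most $1/\sigma$.*

*Proof.* The first part follows from the identity $\|\sum_{s\le t}x_sv_s\|^2=2\sum_{s\le t}x_s(Tx)_s$. For the second, $x=S_\sigma x+H_\sigma x$, and $\langle S_\sigma x,H_\sigma x\rangle\ge0$ by the first part.

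The diagonal entries of $S_\sigma$ are at least $1-\frac1{2\sigma}$. This bounds $\|S_\sigma e_s\|$, and the second part then bounds the columns of $H_\sigma$. The same argument applied to $T^\top$ bounds the rows. ∎

For an integer $J\ge14$ let $K=2^J$ and $H=H_K$, and define
$$G=800J\cdot I+\sum_{j=0}^J2^jH_{2^j}^\top H_{2^j}+\frac1KT^\top T. \tag{1}$$
Write $\|x\|_G^2=x^\top Gx$. Call $F\subseteq\{1,\dots,n\}$ *thin* if the principal submatrix $H_{FF}$ has norm at most $\frac12$. Subsets of thin sets are thin.

**Lemma 2.3.**

1. *Every test satisfies $\theta^\top G^{-1}\theta\le16(J+3)$.*
2. *If $F\subseteq\{s+1,\dots,n\}$ is thin, there is a vector $u$ that has $u_s=1$, vanishes on $\{1,\dots,s-1\}\cup F$, and satisfies $\|u\|_G^2\le900J$.*

*Proof.* (1) Given $x$, let $b_j=2^{j/2}\|H_{2^j}x\|$. Write $x=z_0+\dots+z_{J+1}$, where
$$z_0=S_1x,\qquad z_j=(H_{2^{j-1}}-H_{2^j})x\quad(1\le j\le J),\qquad z_{J+1}=Hx.$$
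Both $z_0$ and $Tz_0=H_1x$ have norm at most $\|x\|$. Also $\|z_{J+1}\|\le\|Tx\|/K$ and $\|Tz_{J+1}\|\le\|Tx\|$. For $1\le j\le J$ we have $z_j=(S_{2^j}-S_{2^{j-1}})x$, so $Tz_j=2^jH_{2^j}x-2^{j-1}H_{2^{j-1}}x$. Hence
$$\|z_j\|\le2^{(1-j)/2}(b_{j-1}+b_j),\qquad\|Tz_j\|\le2^{j/2}(b_{j-1}+b_j).$$
Apply Lemma 2.2(1) to each piece, and then Cauchy–Schwarz:
$$|\theta\cdot x|\le4\Big(\|x\|+\sum_{j=0}^Jb_j+\frac{\|Tx\|}{\sqrt K}\Big)\le4\sqrt{J+3}\,\|x\|_G .$$
Taking $x=G^{-1}\theta$ proves the claim.

(2) Let $\alpha=1/(S_K)_{ss}\in[1,1+\frac1{2K}]$. Let $\zeta$ be supported on $F$, with $\zeta_F=\alpha(I-H_{FF})^{-1}(He_s)_F$. Then $\|\zeta\|\le3/\sqrt K$. Put $\xi=\alpha e_s+\zeta$ and $u=S_K\xi=\xi-H\xi$.

By triangularity, $u_s=1$ and $u$ vanishes before $s$. By the choice of $\zeta$, it vanishes on $F$. Moreover $\|H\xi\|\le4.5/\sqrt K$, and so $\|u-e_s\|\le8/\sqrt K$. Using $800J\le K$ and Lemma 2.2,
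$$800J\|u\|^2\le800J+64,\qquad2^j\|H_{2^j}u\|^2\le(1+8)^2,\qquad\tfrac1K\|Tu\|^2=K\|H\xi\|^2\le21.$$
Thus $\|u\|_G^2\le881J+166\le900J$. ∎

### 2.2 A Deterministic Gram–Schmidt Walk

In this subsection $G$ is any positive definite matrix. The two lemmas adapt the analysis of the random walk by Harshaw, Sävje, Spielman and Zhang [7].

The walk keeps a point $x\in[-1,1]^n$, initially $0$, and a set $A$ of active coordinates, initially all of them. Step $i$ has a *pivot* $p_i\in A$. Its *direction* $u_i$ is the vector of least $G$-norm that is supported on $A$ and equals 1 at $p_i$. The *cost* of the pivot is
$$\|u_i\|_G^2=1\big/\big((G_{AA})^{-1}\big)_{p_ip_i}.$$
The step replaces $x$ by $x+\delta_iu_i$, where $\delta_i$ is an endpoint of the interval $\{\delta:x+\delta u_i\in[-1,1]^n\}$. Coordinates that reach $\pm1$ leave $A$. The pivot changes only after it has left $A$, and the steps sharing a pivot form a *phase*.

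There are at most $n$ steps, and $|\delta_i|\le2$. The matrix $(G_{AA})^{-1}$ can be updated in time $O(n^2)$ per deleted coordinate.

Let $w_i=u_i$ if step $i$ begins a phase, and $w_i=u_i-u_{i-1}$ otherwise. For $g\in\mathbb R^n$ and a phase $\phi$, define
$$V_\phi(g)=\sum_{i\in\phi}|g\cdot w_i|,$$
summing over the steps performed so far. Then $|g\cdot u_i|\le V_\phi(g)$ for $i\in\phi$. Let $U_i$ be the space of vectors supported on the coordinates other than $p_i$ that are active at the start of step $i$.

**Lemma 2.4.** *Suppose the first $m$ steps have cost at most $q$. After these steps, for all $g\in\mathbb R^n$ and all nonzero $z\in U_m$,*
$$\sum_\phi V_\phi(g)^2\le q\Big(g^\top G^{-1}g-\frac{(g\cdot z)^2}{\|z\|_G^2}\Big).$$
*The bound without the last term holds even if $U_m=\{0\}$.*

*Proof.* The spaces $U_0=\mathbb R^n,U_1,U_2,\dots$ decrease. By minimality, $u_i$ is $G$-orthogonal to $U_i$. Hence $w_i$ lies in $U_{i-1}$ and is $G$-orthogonal to $U_i$. So $w_1,\dots,w_m,z$ are pairwise $G$-orthogonal.

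The vectors $w_i$ of a phase sum to its last direction, so $\sum_{i\in\phi}\|w_i\|_G^2\le q$. Cauchy–Schwarz gives
$$V_\phi(g)^2\le q\sum_{i\in\phi,\ w_i\ne0}\frac{(g\cdot w_i)^2}{\|w_i\|_G^2}.$$
Sum over $\phi$ and apply Bessel's inequality to $G^{-1}g$. ∎

Below, $\mathbb E$ refers to a single step in which the endpoint $\delta_i$ is drawn with mean zero, and $\omega_i=\mathbb E\,\delta_i^2$. A *potential* is a positive function of the history whose expectation after a step is at most its value before the step.

For $|\rho|\le1$ let
$$\psi(\rho,r)=\ln(\cosh r+\rho\sinh r)-\rho r .$$
This is the logarithmic moment generating function of a centered random sign of mean $\rho$. Thus $\psi\ge0$, both $\psi$ and $\partial_r\psi$ vanish at $r=0$, and $0\le\partial_r^2\psi\le1$. In particular $|\partial_r\psi|\le|r|$.

**Lemma 2.5.** *Fix $g\in\mathbb R^n$, and let $p$ and $u$ be the pivot and direction of the latest step. Then*
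$$\Gamma_g=\exp\Big(g\cdot x+\psi(x_p,g\cdot u)-\tfrac12\sum_\phi V_\phi(g)^2\Big),$$
*with initial value 1, is a potential.*

*Proof.* View a step as a change of direction followed by a move. If a phase begins, the old term $\psi\ge0$ is dropped. The new one is at most $\frac12(g\cdot u_i)^2$, which is subtracted.

Within a phase, $g\cdot u$ changes by $r=g\cdot w_i$. If $V$ is the old value of $V_\phi(g)$, then $\psi$ grows by at most $V|r|+\frac12r^2$. This is exactly the growth of $\frac12V_\phi(g)^2$. So in both cases the change of direction does not increase $\Gamma_g$.

During the move, $g\cdot x-x_p(g\cdot u)$ is constant. Hence $\Gamma_g$ is an affine function of $\delta_i$. ∎

***Choosing the steps.*** Let $\Gamma$ be the average of the $2M$ potentials $\Gamma_{\pm\eta\theta}$, where $\theta$ runs over the tests and $\eta>0$ is fixed in advance. The algorithm maintains a sum of potentials $\Phi\ge\Gamma$ and chooses the endpoint at which $\Phi$ is smaller.

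It suffices to make this comparison within a factor $1+1/n$, for then $\Phi$ never exceeds three times its initial value. All exponents $Y$ that we use, scalar or symmetric matrix, have norm polynomial in $Mn$. So $(I+2^{-r}Y)^{2^r}$ with $r=O(\log(Mn))$ approximates $e^Y$ well enough, and it takes $r$ squarings to compute.

Suppose all costs are at most $q$, all tests satisfy $\theta^\top G^{-1}\theta\le c$, and $\Phi\le\Phi^*$ at the end. Lemmas 2.4 and 2.5 then give, for a suitable $\eta$,
$$|\theta\cdot x|\le\frac{\eta qc}2+\frac{\ln(2M\Phi^*)}\eta=O\Big(\sqrt{qc\log(M\Phi^*)}\Big). \tag{2}$$

### 2.3 Partial Colorings

*Proof of Theorem 2.1(2).* Use $G=I+T^\top T/16$ and $\Phi=\Gamma$. Lemma 2.2(1) gives $(\theta\cdot x)^2\le4\|x\|_G^2$, so we may take $c=4$. It also gives $G\preceq(I+T/4)^\top(I+T/4)$. Hence $\operatorname{tr}G^{-1}\ge\operatorname{tr}(S_4S_4^\top)\ge3n/4$.

Since $G\succeq I$, eigenvalue interlacing yields
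$$\operatorname{tr}(G_{AA})^{-1}\ge\operatorname{tr}G^{-1}-(n-|A|)\ge|A|-n/4 .$$
So while $|A|\ge n/2$, some active coordinate has cost at most 2. Choose such a coordinate whenever a pivot is needed. If after a step the pivot is still active and its cost exceeds 2, delete it from $A$. Stop when $|A|<n/2$.

Each step brings at least one coordinate to $\pm1$ and causes at most one other deletion. Thus at least $n/4$ coordinates end at $\pm1$. Now apply (2) with $q=2$ and $\Phi^*=3$. ∎

### 2.4 Full Colorings

Let $L=\lceil\log_2(15n)\rceil$, and let $K=2^J$ be the least power of two with $K\ge2^{21}L^5$. Then $J=O(\log\log n)$. Use the matrix $G$ from (1), put $q=900J$, and always take the least active coordinate as the pivot.

Define $\bar u_i=u_i-e_{p_i}$ and $y=\sum_i\delta_i\bar u_i$, and write $y^{(i)}$ for the value of $y$ after step $i$. The coordinate $y_t$ equals $x_t$ until $t$ becomes the pivot, and is constant afterwards. So $|y_t|\le1$, and
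$$F=\{t:|y_t|=1\}$$
contains every inactive coordinate to the right of the pivot. If $F$ is thin, Lemma 2.3(2) shows that the next step has cost at most $q$. Since $G\succeq800J\cdot I$, that step also has $\|\bar u_i\|^2\le\frac18$.

We keep $F$ thin by maintaining the invariant
$$H^\top\operatorname{diag}(y_1^2,\dots,y_n^2)\,H\preceq\tfrac14I. \tag{3}$$
This suffices, because it bounds by $\frac12$ the norm of the submatrix of $H$ formed by the rows in $F$.

***Three more kinds of potential.*** The first limits the variance of a phase. For each coordinate $t$ let
$$\Pi_t=(2-x_t^2)\exp\Big(\tfrac12\sum_{i:\,p_i=t}\omega_i\Big).$$
The expectation of $2-x_t^2$ never increases. If $p_i=t$, it drops by $\omega_i$, to at most $e^{-\omega_i/2}$ times its old value. So $\Pi_t$ is a potential.

The second limits the oscillation of $y_t$. A *dyadic interval* is a set of step numbers $D=(a2^j,(a+1)2^j]$ with integers $a\ge0$ and $0\le j<L$. Let $y(D)=\sum_{i\in D}\delta_i\bar u_i$, summed over the steps performed so far, so that $|y_t(D)|\le2$. Put
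$$N_t=\sum_Dy_t(D)^2,\qquad\Xi_t=\exp\Big(\frac{N_t}{4L}-2\sum_i\omega_i\bar u_{i,t}^2\Big).$$
Step $i$ changes $L$ terms of $N_t$. The resulting change $X$ in $N_t/(4L)$ satisfies $|X|\le\min(1,|\delta_i\bar u_{i,t}|)$ and $\mathbb EX=\frac14\omega_i\bar u_{i,t}^2$. Since $e^X\le1+X+X^2$, we get $\mathbb Ee^X\le\exp(2\omega_i\bar u_{i,t}^2)$. So $\Xi_t$ is a potential.

The third controls the martingale part of (3). Let $\rho_i$ be the value of $x_{p_i}$ before step $i$, and let $\circ$ denote the entrywise product. Define
$$c_i=y^{(i-1)}\circ\bar u_i-\rho_i\,\bar u_i\circ\bar u_i,\qquad C_i=H^\top\operatorname{diag}(c_i)H,$$
$$Z=\sum_i\delta_iC_i,\qquad W=\sum_i\omega_iC_i^2,\qquad\Psi=\operatorname{tr}\exp(\lambda Z-\lambda^2W),\qquad\lambda=32L.$$
Suppose (3) holds before step $i$. Then $\|c_i\|\le2\|\bar u_i\|\le1$. Bounding $\operatorname{diag}(c_i)H$ by its Frobenius norm gives $\|C_i\|\le K^{-1/2}$. Hence $\|\lambda\delta_iC_i\|\le1$, and diagonalizing $C_i$ shows that $\log\mathbb Ee^{\lambda\delta_iC_i}\preceq\lambda^2\omega_iC_i^2$.

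We now use Tropp's corollary of Lieb's concavity theorem [17]: for a fixed symmetric matrix $Y$ and a random symmetric matrix $X$,
$$\mathbb E\operatorname{tr}e^{Y+X}\le\operatorname{tr}e^{Y+\log\mathbb Ee^X}.$$
Since $\operatorname{tr}\exp$ is monotone, $\Psi$ does not increase in expectation in step $i$.

The algorithm uses
$$\Phi=\Gamma+\sum_t\Pi_t+\sum_t\Xi_t+\Psi,$$
whose initial value is $4n+1\le5n$.

**Lemma 2.6.** *After every step, (3) holds and $\Phi\le15n$.*

*Proof.* Initially $y=0$. Suppose (3) holds before each of the steps $1,\dots,m$, and consider the state after step $m$. These steps have cost at most $q$, and $\Phi\le15n\le e^L$. It remains to prove (3).

**Claim 1.** *For every $g\in\mathbb R^n$, $\sum_i\omega_i(g\cdot\bar u_i)^2\le9L\|g\|^2$. Moreover $N_t\le76L^2$ for every $t$.*

From $\Pi_t\le e^L$ we get $\sum_{i\in\phi}\omega_i\le2L$ for each phase. By Lemma 2.4 and $G\succeq800J\cdot I$,
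$$\sum_i\omega_i(g\cdot u_i)^2\le2L\sum_\phi V_\phi(g)^2\le\tfrac94L\|g\|^2.$$
Different phases have different pivots, so $\sum_i\omega_ig_{p_i}^2\le2L\|g\|^2$. The first assertion follows from $(g\cdot\bar u_i)^2\le2(g\cdot u_i)^2+2g_{p_i}^2$. Taking $g=e_t$ and using $\Xi_t\le e^L$ gives $N_t\le4L(L+18L)$.

Claim 1 holds for all $g$ simultaneously, so we may apply it to vectors that depend on the walk.

**Claim 2.** *$W\preceq(1400L^4/K)\,I$.*

Fix a unit vector $b$ and let $B=H^\top\operatorname{diag}(Hb)$, so that $C_ib=Bc_i$. Let $a_t$ be the squared norm of column $t$ of $B$. By Lemma 2.2, $a_t\le(Hb)_t^2/K$, and so $\sum_ta_t\le1/K$.

For the first part of $c_i$ we use the dyadic decomposition from the Rademacher–Menshov inequality. The vector $y^{(i-1)}$ is a sum of at most $L$ vectors $y(D)$ with distinct $D$. Apply Cauchy–Schwarz, and then Claim 1 to each row of $B\operatorname{diag}(y(D))$:
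$$\sum_i\omega_i\|B(y^{(i-1)}\circ\bar u_i)\|^2\le L\sum_D\sum_i\omega_i\|B\operatorname{diag}(y(D))\bar u_i\|^2\le9L^2\sum_ta_tN_t\le\frac{684L^4}K.$$
For the second part, $\|\bar u_i\|\le1$ gives
$$\|B(\bar u_i\circ\bar u_i)\|^2\le\Big(\sum_t\sqrt{a_t}\,\bar u_{i,t}^2\Big)^2\le\sum_ta_t\bar u_{i,t}^2 .$$
By Claim 1, the sum of these terms with weights $\omega_i$ is at most $9L/K$. Thus
$$b^\top Wb=\sum_i\omega_i\|Bc_i\|^2\le\frac{2(684L^4+9L)}K\le\frac{1400L^4}K.$$

**Claim 3.** *For every $t$, $\ y_t^2\le2\sum_i\delta_ic_{i,t}+\frac18$.*

Let $\gamma_i=1-\rho_i^2$ and $\gamma_i'=1-(\rho_i+\delta_i)^2$. Both lie in $[0,1]$, and $\delta_i^2=\gamma_i-\gamma_i'-2\rho_i\delta_i$. Expanding $y_t^2$ step by step gives
$$y_t^2=2\sum_i\delta_ic_{i,t}+\sum_i(\gamma_i-\gamma_i')\,\bar u_{i,t}^2 . \tag{4}$$
The steps at whose start $t$ is active and not the pivot form an initial segment $1,\dots,m'$. Only these contribute to (4), and in them $\bar u_{i,t}=u_{i,t}$. We may assume $m'\ge1$, and we cut off the phases at step $m'$.

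Number the steps of one phase $\phi$ as $1,\dots,r$. Put $u_{0,t}=0$ and $s_i=\sum_{j\le i}|w_{j,t}|$. Within the phase $\gamma_i'=\gamma_{i+1}$, so summation by parts gives
$$\sum_{i=1}^r(\gamma_i-\gamma_i')u_{i,t}^2\le\sum_{i=1}^r\gamma_i(u_{i,t}^2-u_{i-1,t}^2)\le\sum_{i=1}^r(s_i^2-s_{i-1}^2)=V_\phi(e_t)^2.$$
Before step $m'$ the set $F$ was thin, and $t>p_{m'}$. Apply Lemma 2.3(2) with $s=t$ and the part of that set to the right of $t$. This gives $z\in U_{m'}$ with $z_t=1$ and $\|z\|_G^2\le q$. By Lemma 2.4,
$$\sum_\phi V_\phi(e_t)^2\le q\Big(\frac1{800J}-\frac1q\Big)=\frac18,$$
which proves the claim.

Finally, $\Psi\le e^L$ implies $\lambda Z-\lambda^2W\preceq L\cdot I$. By Claim 2 and the choice of $K$,
$$Z\preceq\Big(\frac1{32}+\frac{44800L^5}K\Big)I\preceq\frac1{16}I.$$
By Claim 3, the left side of (3) is at most $2Z+\frac18H^\top H\preceq\frac14I$. ∎

*Proof of Theorem 2.1(1).* The walk ends at some $\chi\in\{-1,1\}^n$. By Lemma 2.6 every cost is at most $900J$. Lemma 2.3(1) and (2) give $|\theta\cdot\chi|=O(J\sqrt{\log(Mn)})$.

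In each step, $\Gamma$ is evaluated in time $O(\tau\log(Mn))$. The exponent in $\Psi$ has norm polynomial in $n$, so the other potentials need only $O(\log n)$ matrix products. With Strassen's algorithm these take time $O(n^{2.9})$. ∎

## 3 Combinatorial Discrepancy of $k$-oriented Polytopes

We follow Nikolov's reduction to signed series [13], arranged so that only $O(n^2)$ tests are needed. A *corner* is a set
$$\{z:\beta_1\cdot z\le b_0\}\cap\bigcap_{i\in\Lambda}\{z:\beta_i\cdot z\le b_i\},\qquad|\Lambda|\le d-1,$$
where any inequality may be strict and $b_0$ may be $+\infty$. The next lemma is essentially due to Matoušek [12]. We include a short proof.

**Lemma 3.1.** *The indicator of each $R\in\mathcal Q_k$ is a signed sum of $O(1)$ indicators of corners.*

*Proof.* Passing to complements where necessary, write the indicator of $R$ as a signed sum of products of indicators of halfspaces $\beta_i\cdot z\le b$ or $\beta_i\cdot z<b$. Consider $d$ factors $f_1,\dots,f_d$ of one product, given by affine functions $\ell_1,\dots,\ell_d$. Their normals are either dependent or span $\mathbb R^d$. So there is $c\ne0$ such that $\ell=\sum c_i\ell_i$ is constant or has the form $\beta_1\cdot z-b$.

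For each $i$, choose the halfspace of $f_i$ or its complement so that $c_i\ell_i\ge0$ on it. Let $P^+$ be the intersection of the chosen sets and $P^-$ the intersection of their complements. Then $\ell\ge0$ on $P^+$ and $\ell\le0$ on $P^-$. One of these two inequalities is strict throughout, since of two complementary halfspaces one is open. Hence, with $f$ the indicator of $\{\ell\le0\}$ or of $\{\ell<0\}$,
$$f\cdot\mathbf 1_{P^+}=0=(1-f)\cdot\mathbf 1_{P^-}.$$
Each of $\mathbf 1_{P^+}$ and $\mathbf 1_{P^-}$ equals $\pm f_1\cdots f_d$ plus a signed sum of shorter products. So $f_1\cdots f_d$ is a signed sum of products of at most $d-1$ of the $f_i$, some multiplied by $f$. The factor $f$ is constant or can be absorbed into the first halfspace of a corner. Repeat until at most $d-1$ other factors remain. ∎

**Theorem 3.2.** *Let $X$ be a multiset of $n$ points in $\mathbb R^d$. One can deterministically compute*

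1. *in time $O(n^{3.9})$, a coloring $\chi\in\{-1,1\}^X$ with $|\sum_{p\in X\cap R}\chi_p|=O(\log^{d-1/2}n\,\log\log n)$ for all $R\in\mathcal Q_k$;*
2. *in time $O(n^3\log n)$, given weights $m_p\in[0,1]$, a vector $x\in[-1,1]^X$ with at least $n/4$ entries in $\{-1,1\}$ and $|\sum_{p\in X\cap R}m_px_p|=O(\log^{d-1/2}n)$ for all $R\in\mathcal Q_k$.*

*Proof.* Rank the points from $0$ to $n-1$ along each $\beta_i$, breaking ties arbitrarily, and list them in the order of $\beta_1$. A *rank box* is the set of points whose ranks lie in given intervals in at most $d-1$ directions. It is *canonical* if these intervals are dyadic. There is $D=O(\log^{d-1}n)$ such that each point lies in at most $D$ canonical boxes and each rank box is a disjoint union of at most $D$ of them.

Let $v_p$ be the incidence vector of $p$ with the canonical boxes, multiplied by $m_p/\sqrt D$. In the first part take $m_p=1$. Then the sum of $m_px_p$ over the intersection of a rank box with a prefix of the list equals $D\,(\theta\cdot x)$ for a test $\theta$. Every corner cuts out such a set, with rank intervals of the form $[0,a)$.

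To save tests, let $r=\lceil n^{1/(d-1)}\rceil+1$. Writing $a$ in base $r$ splits $[0,a)$ into at most $d-1$ intervals
$$[hr^{j+1},\,hr^{j+1}+cr^j),\qquad0\le j\le d-2,\quad0\le c<r.$$
We keep only the tests built from such intervals. Each corner is a disjoint union of $O(1)$ of the corresponding sets.

Fix the directions and a value of $j$ for each; there are $O(1)$ choices. The values of $h$ then partition $X$ into groups. A group of $n'$ points contributes at most $n'r^{d-1}$ tests, and multidimensional prefix sums evaluate them in time $O(n'r^{d-1})$. Thus $M,\tau=O(n^2)$. Theorem 2.1 and Lemma 3.1 finish the proof. ∎

## 4 Constructing ε-approximations for Discrete Point Sets

We first shrink the input by linear algebra, so that the colorings are applied to only $\frac1\varepsilon\operatorname{polylog}\frac1\varepsilon$ points. The grouping in the next proof is the recombination technique of Litterer and Lyons [10].

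**Lemma 4.1.** *Let $\mu$ be a probability measure on a multiset $X$ of $n$ points, and let $0<\alpha\le\frac12$. In deterministic time $O((n+\alpha^{-3})\operatorname{polylog}\frac1\alpha)$ one can find a probability measure $\nu$ on $X$ with $|\nu(R)-\mu(R)|\le\alpha$ for all $R\in\mathcal Q_k$, and with either one of the following properties, as desired.*

1. *The support of $\nu$ has $O(\frac1\alpha\operatorname{polylog}\frac1\alpha)$ points.*
2. *(For uniform $\mu$ and $n\ge1/\alpha$.) All weights of $\nu$ lie in $[0,\alpha]$, and all but $O(\frac1\alpha\operatorname{polylog}\frac1\alpha)$ of them equal $0$ or $\alpha$.*

*Proof.* Let $\gamma=\alpha/(C\log^d\frac1\alpha)$ for a large constant $C$. For each list of at most $d$ of the directions, run the following procedure on $Y=X$.

* Record $Y$. Stop if the list is empty, if $\mu(Y)\le\gamma$, or if $|Y|=1$.
* Recurse on $Y$ with the first direction removed from the list.
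* Split $Y$ at a weighted median along the first direction, into one point and two sets of measure at most $\mu(Y)/2$. Recurse on these three parts with the unchanged list.

Each point lies in $O(\log^d\frac1\gamma)$ recorded sets, and only sets heavier than $\gamma$ cause recursion. So there are $m=O(\frac1\gamma\log^d\frac1\gamma)$ recorded sets, found in time $O(n\log^d\frac1\gamma)$.

Suppose $\nu\ge0$ agrees with $\mu$ on all recorded sets. On any subset of a recorded set that is a singleton or has measure at most $\gamma$, the two measures differ by at most $\gamma$. A halfspace in the first direction cuts at most one part of each split. It therefore meets $Y$ in $O(\log\frac1\gamma)$ whole parts and at most one subset of the kind just described. By induction on the length of the list, the error on a corner is $O(\gamma\log^d\frac1\gamma)$. By Lemma 3.1, the error on $\mathcal Q_k$ is at most $\alpha$.

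To find $\nu$, maintain at most $m$ disjoint groups of points, on each of which $\nu$ is a constant multiple of $\mu$. The multipliers must lie in $[0,\infty)$ in the first case and in $[0,n\alpha]$ in the second. Start with $\nu=\mu$ and the single group $X$.

In each round, halve every group by cardinality. The recorded sets impose $m$ linear equations on at most $2m$ multipliers. Move the multipliers, preserving the equations, until at most $m$ of them are interior to their range. Gaussian elimination does this in time $O(m^3)$. The weights in the other groups become final, and those groups are dropped.

After round $j$ the groups contain at most $\min(n,m\lceil n/2^j\rceil)$ points. After $\lceil\log_2n\rceil$ rounds they are singletons. The total time is $O(n\operatorname{polylog}\frac1\alpha+m^3\log n)$, and $m^3\log n=O(n+m^3\log m)$. ∎

**Theorem 4.2.** *From a multiset $X$ of $n$ points one can deterministically select an $\varepsilon$-approximation $P\subseteq X$ for $\mathcal Q_k$ of size $O(\frac1\varepsilon\log^{d-1/2}\frac1\varepsilon\,\log\log\frac1\varepsilon)$ in time $O(n\operatorname{polylog}\frac1\varepsilon+\frac1{\varepsilon^4})$.*

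*Proof.* Let $N=\lceil\frac C\varepsilon\log^{d-1/2}\frac1\varepsilon\,\log\log\frac1\varepsilon\rceil$ for a large constant $C$. If $n\le N$, output $X$. Otherwise apply Lemma 4.1(2) with $\alpha=1/N$, and let $z=N\nu\in[0,1]^X$. This vector has at most $m=N\operatorname{polylog}N$ fractional entries. Truncating them to $\lceil\log_2m\rceil$ binary digits changes every range sum by at most 1.

Now round as Lovász, Spencer and Vesztergombi do [11]. For $j=\lceil\log_2m\rceil,\dots,1$, color the points with $2^jz_p$ odd by Theorem 3.2(1), and add $2^{-j}\chi_p$ to their entries. The entries stay in $[0,1]$, and $z$ ends as the incidence vector of a set $P\subseteq X$. The errors form a geometric series, so for all $R\in\mathcal Q_k$,
$$\big||P\cap R|-N\mu(R)\big|\le\Delta,\qquad\text{where }\Delta=O(\log^{d-1/2}N\,\log\log N).$$
Taking $R=\mathbb R^d$ gives $\big||P|-N\big|\le\Delta$. Hence the error of $P$ is at most $2\Delta/(N-\Delta)$, which is at most $\varepsilon$ for large $C$. The colorings take time $O(m^{3.9}\log m)=O(\varepsilon^{-4})$. ∎

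**Remark.** The exponent $d-\frac12$ is optimal already for boxes. For large $N$, Lei [8, Proposition 2.1] gives an $N$-point set $X$ whose incidence matrix $A$ with anchored boxes satisfies
$$\Pr\big[\|Ag\|_\infty\le c\log^{d-1/2}N\big]\le e^{-3N}$$
for a standard Gaussian vector $g$ and a constant $c>0$. Suppose every multiset on $X$ has an $\varepsilon$-approximation consisting of at most $N$ of its points. There are at most $4^N$ such approximations. Scale each to every integer mass in $[0,N]$. The resulting $(N+1)4^N$ vectors cover $[0,1]^N$ within distance $\varepsilon N+1$ in the seminorm $\|A\cdot\|_\infty$.

The cube has Gaussian measure at least $3^{-N}$. By Anderson's inequality, a ball has the largest Gaussian measure when centered at the origin. So $\Pr[\|Ag\|_\infty\le\varepsilon N+1]\ge12^{-N}/(N+1)>e^{-3N}$, and hence $N=\Omega(\frac1\varepsilon\log^{d-1/2}\frac1\varepsilon)$.

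***Weighted case.*** Here partial colorings suffice. We use the reweighting scheme that Reis and Rothvoss [15] applied to spectral sparsifiers.

**Theorem 4.3.** *For $n$ weighted points one can deterministically find a weighted $\varepsilon$-approximation for $\mathcal Q_k$, supported on $O(\frac1\varepsilon\log^{d-1/2}\frac1\varepsilon)$ of them, in time $O((n+\frac1{\varepsilon^3})\operatorname{polylog}\frac1\varepsilon)$.*

*Proof.* Apply Lemma 4.1(1) with $\alpha=\varepsilon/2$. Let $N=\frac C\varepsilon\log^{d-1/2}\frac1\varepsilon$, and repeat the following round while the support of $\nu$ has $m>N$ points.

The $\lceil m/2\rceil$ lightest points have weight at most $2/m$. Apply Theorem 3.2(2) to them with weights $m\nu_p/2$. After negating $x$ if necessary, at least $m/16$ of its entries equal $-1$. Replace the weight $\nu_p$ of each of these light points by $(1+x_p)\nu_p$, and normalize $\nu$.

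A round removes at least $m/16$ points. It changes the measure of each range, and the total mass, by $O(m^{-1}\log^{d-1/2}m)$. Summed over the rounds, the error is $O(N^{-1}\log^{d-1/2}N)\le\varepsilon/2$. The first round dominates the running time of the loop. ∎

## 5 Sampling from Polygonal Domains and Terrains

We discretize each simplex of the domain separately, and then compress the union.

**Lemma 5.1.** *For a $d$-dimensional simplex $S$, a weighted $\varepsilon$-approximation for $\mathcal Q_k$ of size $O(\frac1\varepsilon\operatorname{polylog}\frac1\varepsilon)$ can be found in deterministic time $O(\frac1{\varepsilon^3}\operatorname{polylog}\frac1\varepsilon)$.*

*Proof.* Add the facet normals of $S$ to the directions, obtaining a family $\mathcal Q'$. Let $o$ be a vertex of $S$ with edge vectors $f_1,\dots,f_d$. The parallelepiped $E=o+\sum_i[0,1]f_i$ contains $S$ and has $d!$ times its volume.

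Let $\alpha$ be a small constant times $\varepsilon$, and let $r=\lceil\log_2\frac1\alpha\rceil$. Consider the grid
$$o+\sum_{i=1}^d\sum_{j=1}^r\{0,2^{-j}f_i\}.$$
It is an $O(\alpha)$-approximation of $E$ for $\mathcal Q'$, since a hyperplane meets only an $O(2^{-r})$ fraction of the grid cells.

The uniform measure on the grid arises from the point mass at $o$ by $dr$ operations, each averaging a measure with a translate of itself. Since $\mathcal Q'$ is closed under translation, such an operation does not increase an existing error. Perform these operations, and after each one apply Lemma 4.1(1) to $\mathcal Q'$ with error $\alpha/(dr)$. This gives a weighted $O(\alpha)$-approximation of $E$ within the stated size and time.

Finally restrict the measure to $S$ and normalize it. Since $R\cap S\in\mathcal Q'$ for every $R\in\mathcal Q_k$, the error is $O(d!\,\alpha)\le\varepsilon$. ∎

**Theorem 5.2.** *Let $\mathcal D\subset\mathbb R^d$ be a union of $n$ full-dimensional simplices with disjoint interiors. A weighted $\varepsilon$-approximation of $\mathcal D$ for $\mathcal Q_k$ of size $O(\frac1\varepsilon\log^{d-1/2}\frac1\varepsilon)$ can be found in deterministic time $O(\frac n{\varepsilon^3}\operatorname{polylog}\frac1\varepsilon)$.*

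*Proof.* Approximate each simplex within $\varepsilon/2$ by Lemma 5.1. Mix these measures in proportion to the volumes of the simplices, and apply Theorem 4.3 with error $\varepsilon/2$. ∎

A domain made of other polytopes is triangulated first. The size bound does not depend on the number of facet directions of these pieces, whereas that of [14] does.

**Corollary 5.3.** *Let $\mathcal D$ be the terrain under a nonnegative height function that is linear on each of $n$ triangles forming its planar base. For the ranges $R\times\mathbb R$, with $R$ a planar member of $\mathcal Q_k$, a weighted $\varepsilon$-approximation of size $O(\frac1\varepsilon\log^{3/2}\frac1\varepsilon)$ can be found in deterministic time $O(\frac n{\varepsilon^3}\operatorname{polylog}\frac1\varepsilon)$.*

*Proof.* Split $\mathcal D$ into $O(n)$ tetrahedra and form the mixture in the proof of Theorem 5.2. Membership in a range depends only on the projection to the base, so Theorem 4.3 applies with $d=2$. ∎

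## 6 Application to Sensor Networks

A subset $P$ of a set $X$ of sensors is an *$\varepsilon$-sentinel* if the condition $|P\cap R|\ge\frac34\varepsilon|P|$ holds for every range with at least $\varepsilon|X|$ sensors and fails for every range with fewer than $\frac\varepsilon2|X|$. Shrivastava, Suri and Tóth [16] observed that every $\frac\varepsilon4$-approximation has this property. Theorem 4.2 therefore gives the following bound, in which the exponent $\frac32$ replaces the exponent $2k$ of [14].

**Corollary 6.1.** *For $n$ sensors in the plane, an $\varepsilon$-sentinel for $\mathcal Q_k$ of size $O(\frac1\varepsilon\log^{3/2}\frac1\varepsilon\,\log\log\frac1\varepsilon)$ can be found in deterministic time $O(n\operatorname{polylog}\frac1\varepsilon+\frac1{\varepsilon^4})$.*
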